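\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Convention}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\Hom}{\operatorname{Hom}}
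\newcommand{\hd}{\operatorname{hd}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gmod}{\mbox{-}\mathrm{gmod}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}

\title{Real quotients of products of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a quantum affine algebra or a symmetric quiver Hecke algebra, the product of two simple modules has a simple head as soon as one factor is real. We consider products in which both factors may be imaginary. We prove that such a product has at most one real simple quotient, that this quotient has multiplicity one in the head, and that every other non-zero quotient has strictly larger dimension. A version holds for all symmetrizable quiver Hecke algebras. It follows that a real module can be recovered from the head of its product with an arbitrary given simple module. It also follows that, in symmetric type, at most one real element occurs in each extreme degree of a product of two upper global basis elements.
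\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Monoidal categorification, introduced by Hernandez and Leclerc \cite{HL10}, realizes a cluster algebra as the Grothendieck ring of a monoidal category in such a way that cluster monomials are classes of simple objects. These objects are \emph{real}, which means that their tensor squares are simple. The main examples are the categories $\cat_w$ over symmetric quiver Hecke algebras \cite{KKKO18} and the categories $\cat_\g^{[a,b]}$ over quantum affine algebras \cite{KKOP24}. Maximal commuting families of $\mathbf i$-boxes give many explicit seeds in these categories, and Kashiwara and Kim \cite{KK} determined their exchange matrices.

All of this rests on a theorem of Kang, Kashiwara, Kim and Oh \cite{KKKO15}: if $A$ and $B$ are simple and \emph{one of them is real}, then $A\tens B$ has a simple head, denoted by $A\hconv B$. It leads to a proof of Leclerc's conjecture on the upper global basis in symmetric type \cite{Lec03,KKKO18}. It also gives a cancellation law: for a fixed real $L$, the map $M\mapsto M\hconv L$ is injective on isomorphism classes of simple modules.

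\medskip
There are also simple modules that are not real, called \emph{imaginary}. When $A$ and $B$ are both imaginary, the head of $A\tens B$ need not be simple, as Leclerc's first examples already show. The subject of this paper is what remains true for such products.

Our main result is Theorem~\ref{thm:main}. For quantum affine algebras and symmetric quiver Hecke algebras it reads as follows.

\medskip
\emph{Let $A$ and $B$ be arbitrary simple modules, and suppose that a real simple module $L$ is a quotient of $A\tens B$. Then $\Hom(A\tens B,L)$ is one-dimensional, and $\dim X>\dim L$ for every non-zero quotient $X\not\simeq L$ of $A\tens B$. In particular, every other constituent of the head is imaginary.}
\medskip

Thus the hypothesis of reality is moved from a factor to the quotient. The comparison between $L$ and $X$ holds for more than dimensions: for example, the $q$-character of $L$ is bounded by that of $X$ at every positive real point. For a non-symmetric quiver Hecke algebra, the comparison and the uniqueness of $L$ hold for modules all of whose powers are simple, and need no affinization.

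We draw the following consequences.
\begin{enumerate}[(a)]
\item The cancellation law holds in the other variable. For any simple $M$, real or imaginary, the map $L\mapsto M\hconv L$ is injective on real simple modules (Corollary~\ref{cor:cancel}).
\item In symmetric type, the coefficient of the lowest power of $q$ in a product of \emph{any} two upper global basis elements involves at most one real element, with multiplicity one. The same holds for the highest power (Corollary~\ref{cor:global}).
\item If the highest constituent of a product of two simple modules over a quantum affine algebra is real and is a quotient, then the product is generated by its highest vector (Corollary~\ref{cor:cyclic}).
\item At most one monomial in $\mathbf i$-boxes is a quotient of $A\tens B$. Over a quantum affine algebra, its exchangeable exponents are computed by the exchange matrix of \cite{KK} (Proposition~\ref{prop:ibox}).
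\end{enumerate}

The proof is short. From $L$ and $X$ we build a non-zero morphism $A\tens L\to X\tens A$. Since $A$ is simple, its iterates $A\tens L^{\tens n}\to X^{\tens n}\tens A$ do not vanish. The image of the $n$-th iterate is almost as large as the simple module $L^{\tens n}$, and we compare rates of growth.

\medskip
The central open question on real modules is the reachability conjecture, which asserts that every real simple module in these categorifications is a cluster monomial \cite{HL10}. Sakamoto \cite{Sak26} proved it in acyclic cluster type. We have not been able to settle it, and the present results fall short of it. They are independent of it, since they apply to all real modules, whether or not these are cluster monomials.

Let us indicate the sources of the ideas. The non-vanishing lemma that we iterate comes from \cite{KKKO15}, and its use for $p$-adic groups is developed in \cite{LM18}. Cancellation of a fixed rigid factor for components of nilpotent varieties is studied in \cite{AL}. Comparing growth rates of tensor powers is a standard device in tensor categories \cite{EGNO}. The statement resembles the theorem of Parthasarathy, Ranga Rao and Varadarajan on the smallest component of a tensor product \cite{PRV}. It was suggested by the uniqueness of the earthquake joining two hyperbolic structures (see \cite{Ker83}). Neither of these last two results is used.

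\medskip
Section 2 collects the known facts that we need. Section 3 introduces the functions used to measure modules. Section 4 compares two modules that are intertwined by a simple module. The main theorem is proved in Section 5, and Section 6 contains the applications.

\begin{convention}\hfill
\begin{enumerate}
\item All modules are finite-dimensional. We write $\hd(X)$, $\soc(X)$ and $\ell(X)$ for the head, the socle and the length of $X$.
\item We write $X^n$ for $X^{\tens n}$, and we denote the identity morphism of $X$ by $X$.
\item Grading shifts are ignored, except in \S\,\ref{subsec:global}. For graded modules, $\Hom$ is the sum of the spaces of homogeneous morphisms of all degrees, and the morphisms that we choose are homogeneous.
\end{enumerate}
\end{convention}

\section{Monoidal categories}

We treat two kinds of categories $\cat$ at the same time. In both, the tensor product is exact in each variable.

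\subsection{Case (Q): quiver Hecke algebras}
Let $R=(R(\beta))_\beta$ be a quiver Hecke algebra over a field $\cor$, attached to a symmetrizable Cartan matrix with index set $I$ and to any choice of parameters. Let $\cat=R\gmod$, and let $\tens$ be the convolution product. Every module considered is a module over a single $R(\beta)$. We call $\beta$ its weight and write $|\beta|$ for the height of $\beta$. The standard idempotents are denoted by $e(\nu)$, where $\nu$ is a word in $I$, and by $e(\alpha,\beta)$.

We use the following facts from \cite{KL09} and, for (Q3), from \cite{LV11}.
\begin{enumerate}[(Q1)]
\item For a word $\nu$ of length $n$, we have
\[
\dim e(\nu)(M\tens N)=\sum_{J\subset\{1,\dots,n\}}\dim e(\nu_J)M\cdot\dim e(\nu_{J^c})N,
\]
where $\nu_J$ is the subword of $\nu$ in the positions $J$.
\item If $M$ and $N$ have weights $\alpha$ and $\beta$, then
\[
\Hom(M\tens N,V)\simeq\Hom_{R(\alpha)\boxtimes R(\beta)}\bigl(M\boxtimes N,\,e(\alpha,\beta)V\bigr).
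\]
Simple modules are absolutely simple. Hence $M\boxtimes N$ is simple when $M$ and $N$ are.
\item There is an exact contravariant duality $M\mapsto M^*$. It preserves the numbers $\dim e(\nu)M$, fixes every simple module, and satisfies $(M\tens N)^*\simeq N^*\tens M^*$.
\item A simple module $M$ is determined by the numbers $\dim e(\nu)M$.
\end{enumerate}

\subsection{Case (A): quantum affine algebras}
Let $\g$ be an affine Kac--Moody algebra, and let $\cat=\cat_\g$ be the category of finite-dimensional integrable $U_q'(\g)$-modules over an algebraic closure $\cor$ of $\mathbb C(q)$. This category is rigid. Each module $N$ has a left dual $N^\vee$, and
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(U\tens N,W)&\simeq\Hom(U,W\tens N^\vee),\\
\Hom(N^\vee\tens U,W)&\simeq\Hom(U,N\tens W).
\end{aligned}
\end{equation}
The operation $N\mapsto N^\vee$ permutes the isomorphism classes of simple modules.

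The $q$-character is an injective ring homomorphism from $K(\cat)$ to a Laurent polynomial ring over $\Z$. It sends modules to Laurent polynomials with non-negative coefficients (\cite{FR99}, and \cite{Her10} for twisted types).

\subsection{Real modules}
The next lemma holds in both cases, and it assumes nothing about reality.

\begin{lemma}[{\cite[Lemma 3.1, Corollary 3.11]{KKKO15}, \cite[Lemma 3.1.5]{KKKO18}}]\label{lem:middle}
Let $S$ be a simple module.
\begin{enumerate}[\rm(i)]
\item If $f\colon U\to P\tens S$ and $g\colon S\tens Q\to W$ are non-zero, then so is
\[
(P\tens g)\circ(f\tens Q)\colon U\tens Q\to P\tens W.
\]
\item If $f\colon U\to S\tens Q$ and $g\colon P\tens S\to W$ are non-zero, then so is
\[
(g\tens Q)\circ(P\tens f)\colon P\tens U\to W\tens Q.
\]
\end{enumerate}
\end{lemma}

Following \cite{KK}, we call a simple module \emph{affreal} if it is real and, in Case (Q), admits an affinization. Over a symmetric quiver Hecke algebra every real simple module is affreal.

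\begin{proposition}[\cite{KKKO15,KKKO18,KP18,KKOP21,KKOP24}]\label{prop:KKKO}
Let $M$ and $N$ be simple modules, one of which is affreal. Then $\hd(M\tens N)$ and $\soc(N\tens M)$ are simple and isomorphic. The space $\Hom(M\tens N,N\tens M)$ is one-dimensional, and its non-zero elements have this simple module as their image.
\end{proposition}

We denote this simple module by $M\hconv N$.

\begin{definition}
A module $L$ is \emph{strongly real} if $L^n$ is simple for every $n\ge1$.
\end{definition}

The following consequence of Proposition~\ref{prop:KKKO} is well known.

\begin{lemma}\label{lem:strong}
Let $L_1,\dots,L_r$ be affreal modules such that all the products $L_i\tens L_j$ are simple. Then $L_1\tens\cdots\tens L_r$ is strongly real.
\end{lemma}

\begin{proof}
Since repetitions are allowed, it suffices to show that the product is simple. By induction, $N=L_2\tens\cdots\tens L_r$ is simple. Proposition~\ref{prop:KKKO} gives $L_1\tens L_j\simeq L_j\tens L_1$ for all $j$. Hence there is an isomorphism $L_1\tens N\to N\tens L_1$. Its image is simple by the same proposition.
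\end{proof}

In particular, affreal modules are strongly real. In Case (A), and for symmetric quiver Hecke algebras, the notions real, affreal and strongly real therefore coincide.

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be simple, and let $L$ be strongly real. Then $L$ is a quotient of $A\tens B$ if and only if it is a submodule of $B\tens A$.
\end{lemma}

\begin{proof}
In Case (Q) this follows from (Q3). In Case (A), the isomorphisms \eqref{eq:adj} translate the two conditions into $A\simeq\soc(L\tens B^\vee)$ and $A\simeq\hd(B^\vee\tens L)$. These are equivalent by Proposition~\ref{prop:KKKO}.
\end{proof}

\section{Positive characters}

\subsection{Definition}
We define a set $\Pos$ of functions on modules, called \emph{positive characters}, and a normalized dimension $d$.

In Case (A), let $\Pos$ be the set of ring homomorphisms $K(\cat)\to\R$ that are positive on non-zero modules. Set $d(M)=\dim M$.

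In Case (Q), for $\bj=(j_1,\dots,j_m)\in I^m$ and $t\in\R_{>0}^m$, set
\[
\phi_{\bj,t}(M)=\sum_{a\in\Z_{\ge0}^m}\dim\bigl(e(\bj^a)M\bigr)\,
\frac{t_1^{a_1}\cdots t_m^{a_m}}{a_1!\cdots a_m!}.
\]
Here $\bj^a$ is the word consisting of $a_1$ copies of $j_1$, then $a_2$ copies of $j_2$, and so on. The sum is finite. Let $\Pos$ be the set of all the functions $\phi_{\bj,t}$. For $M$ of weight $\beta$, set $d(M)=\dim M/|\beta|!$.

\begin{lemma}\label{lem:char}\hfill
\begin{enumerate}[\rm(i)]
\item The function $d$ and the elements of $\Pos$ are non-negative, additive on short exact sequences and multiplicative on tensor products.
\item If $M$ and $N$ are simple and $\phi(M)=\phi(N)$ for all $\phi\in\Pos$, then $M\simeq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only multiplicativity in Case (Q) needs an argument. By (Q1),
\[
\dim e(\bj^a)(M\tens N)=\sum_{b+c=a}\ \prod_{k=1}^m\binom{a_k}{b_k}\cdot\dim e(\bj^b)M\cdot\dim e(\bj^c)N.
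\]
This says that $\phi_{\bj,t}$ is multiplicative. Summing (Q1) over all words gives the assertion for $d$.

(ii) In Case (A), the evaluations of the $q$-character at positive real points belong to $\Pos$, and they determine the $q$-character. In Case (Q), $\phi_{\bj,t}(M)$ is a polynomial in $t$ in which $t_1\cdots t_m$ has the coefficient $\dim e(\bj)M$. Hence (Q4) applies.
\end{proof}

\begin{definition}
We write $M\preceq N$ if $\phi(M)\le\phi(N)$ for all $\phi\in\Pos$.
\end{definition}

By Lemma~\ref{lem:char} (ii), this is a partial order on the isomorphism classes of simple modules.

\subsection{A lower bound}
The next lemma says that multiplying $L^n$ by a fixed simple module, and then passing to a quotient, does not lower the rate of growth.

\begin{lemma}\label{lem:lower}
Let $M$ be simple, let $L$ be strongly real, and let $\phi\in\Pos$. There exist a polynomial $p$, positive on $\Z_{\ge1}$, and for each $\eps>0$ an element $\phi_\eps\in\Pos$ and a constant $c_\eps>0$, with the following properties.
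\begin{enumerate}[\rm(i)]
\item For every module $X$, we have $\lim_{\eps\to0}\phi_\eps(X)=\phi(X)$.
\item If $n\ge1$ and $V$ is a non-zero quotient of $M\tens L^n$ or a non-zero submodule of $L^n\tens M$, then
\[
d(V)\ge d(L)^n/p(n)\qquad\text{and}\qquad\phi_\eps(V)\ge c_\eps\,\phi(L)^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (A). Write $M\simeq N^\vee$. If $V$ is a non-zero quotient of $M\tens L^n$, then \eqref{eq:adj} gives a non-zero morphism $L^n\to N\tens V$. If $V$ is a non-zero submodule of $L^n\tens M$, it gives a non-zero morphism $V\tens N\to L^n$.

Since $L^n$ is simple, it is a composition factor of $N\tens V$ or of $V\tens N$. Thus $\phi(L)^n\le\phi(N)\phi(V)$, and likewise for $d$. We may take $p=\dim N$, $\phi_\eps=\phi$ and $c_\eps=\phi(N)^{-1}$.

\smallskip
\emph{Case} (Q). By (Q3), we may assume that $V$ is a quotient of $M\tens L^n$. Let $\alpha$ and $\beta$ be the weights of $M$ and $L$, and put $h=|\alpha|$. Choose a word $\mu$ with $e(\mu)M\neq0$.

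By (Q2), the simple module $M\boxtimes L^n$ embeds in $e(\alpha,n\beta)V$. Hence
\begin{equation}\label{eq:prefix}
\dim e(\mu\nu)V\ge\dim e(\nu)L^n\qquad\text{for every word $\nu$},
\end{equation}
where $\mu\nu$ denotes the concatenation. Summing over $\nu$, we obtain
\[
d(V)\ge\frac{(n|\beta|)!}{(n|\beta|+h)!}\,d(L)^n\ge\frac{d(L)^n}{(n|\beta|+h+1)^h}.
\]

Now write $\phi=\phi_{\bj,t}$. Let $\phi_\eps$ be the positive character attached to the word $\mu\bj$ and the parameters $(\eps,\dots,\eps,t_1,\dots,t_m)$. Then $\phi_\eps(X)$ is a polynomial in $\eps$ with constant term $\phi(X)$, which proves (i).

In the sum defining $\phi_\eps(V)$, keep only the terms whose first $h$ exponents are equal to $1$. By \eqref{eq:prefix}, this gives $\phi_\eps(V)\ge\eps^h\phi(L^n)=\eps^h\phi(L)^n$.
\end{proof}

\section{Modules intertwined by a simple module}

\begin{lemma}\label{lem:iterate}
Let $M$ be simple, and let $f\colon M\tens K\to X\tens M$ be non-zero. Then for every $n\ge1$ there is a non-zero morphism $f_n\colon M\tens K^n\to X^n\tens M$.
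\end{lemma}

\begin{proof}
Set $f_1=f$, and let $f_{n+1}$ be the composition
\[
M\tens K^n\tens K\xrightarrow{\ f_n\tens K\ }X^n\tens M\tens K\xrightarrow{\ X^n\tens f\ }X^n\tens X\tens M.
\]
It is non-zero by induction and Lemma~\ref{lem:middle} (i), applied with $S=M$.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $M$ be a simple module, and let $K$ and $X$ be modules such that
\[
\Hom(M\tens K,\,X\tens M)\neq0.
\]
\begin{enumerate}[\rm(i)]
\item If $K$ is strongly real, then $K\preceq X$. Moreover, either $K\simeq X$ or $\dim K<\dim X$.
\item If $X$ is strongly real, then $X\preceq K$. Moreover, either $K\simeq X$ or $\dim X<\dim K$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Case (Q), the modules $K$ and $X$ have the same weight. So in both cases, comparing their dimensions amounts to comparing $d(K)$ and $d(X)$.

Let $V_n\ne0$ be the image of the morphism $f_n$ of Lemma~\ref{lem:iterate}. We treat (i) and (ii) together.
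\begin{itemize}
\item In (i), set $(L,Y)=(K,X)$ and let $S_n$ be a simple quotient of $V_n$. Then $S_n$ is a quotient of $M\tens L^n$ and a composition factor of $Y^n\tens M$.
\item In (ii), set $(L,Y)=(X,K)$ and let $S_n$ be a simple submodule of $V_n$. Then $S_n$ is a submodule of $L^n\tens M$ and a composition factor of $M\tens Y^n$.
\end{itemize}
In both cases Lemma~\ref{lem:lower} applies to $S_n$.

\smallskip
(A) We show that $L\preceq Y$. For $\phi\in\Pos$ and $n\ge1$, Lemmas~\ref{lem:lower} and \ref{lem:char} give
\[
c_\eps\,\phi(L)^n\le\phi_\eps(S_n)\le\phi_\eps(Y)^n\,\phi_\eps(M).
\]
Taking $n$-th roots and letting $n\to\infty$, we get $\phi(L)\le\phi_\eps(Y)$. Letting $\eps\to0$, we get $\phi(L)\le\phi(Y)$. This proves the first assertions of (i) and (ii).

\smallskip
(B) We compare dimensions. Fix $m\ge1$, and let $\delta_m$ be the largest value of $d$ on a composition factor of $Y^m$. Then $\delta_m\le d(Y)^m$, with equality only if $Y^m$ is simple.

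Since $\tens$ is exact, $S_{mk}$ is a composition factor of a product of $M$ with $k$ composition factors of $Y^m$. Therefore
\[
d(L)^{mk}/p(mk)\le d(S_{mk})\le\delta_m^{\,k}\,d(M)\qquad\text{for all $k\ge1$}.
\]
Taking $k$-th roots and letting $k\to\infty$, we obtain
\[
d(L)^m\le\delta_m\le d(Y)^m.
\]
In particular, $d(L)\le d(Y)$.

Suppose that $d(L)=d(Y)$. Then $\delta_m=d(Y)^m$ for all $m$, so $Y$ is strongly real. Now $K$ and $X$ are both strongly real, and step (A) gives both $K\preceq X$ and $X\preceq K$. Hence $K\simeq X$ by Lemma~\ref{lem:char} (ii).
\end{proof}

\begin{remark}\label{rem:mirror}
Theorem~\ref{thm:compare} also holds under the hypothesis $\Hom(K\tens M,M\tens X)\neq0$, by the same proof with all products reversed. One uses Lemma~\ref{lem:middle} (ii) in Lemma~\ref{lem:iterate}. In Lemma~\ref{lem:lower}, one uses the dual of $M$ on the other side in Case (A), and appends $\mu$ on the right in Case (Q).
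\end{remark}

\section{Real quotients}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be arbitrary simple modules in $\cat$, and let $L$ be a strongly real quotient of $A\tens B$.
\begin{enumerate}[\rm(i)]
\item Every non-zero quotient $X$ of $A\tens B$ satisfies $L\preceq X$. If $X\not\simeq L$, then $\dim L<\dim X$.
\item Every strongly real quotient of $A\tens B$ is isomorphic to $L$.
\item If $L$ is affreal, then $\dim\Hom(A\tens B,L)=1$.
\end{enumerate}
The same assertions hold with submodules in place of quotients, and with $\Hom(L,A\tens B)$ in {\rm(iii)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:swap}, there is a monomorphism $\iota\colon L\to B\tens A$. For a morphism $\pi\colon A\tens B\to X$, let $\pi^\sharp$ be the composition
\[
A\tens L\xrightarrow{\ A\tens\iota\ }A\tens B\tens A\xrightarrow{\ \pi\tens A\ }X\tens A.
\]
Since $B$ is simple, Lemma~\ref{lem:middle} (ii) shows that $\pi\mapsto\pi^\sharp$ is an injective linear map
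\begin{equation}\label{eq:sharp}
\Hom(A\tens B,X)\longrightarrow\Hom(A\tens L,X\tens A).
\end{equation}

If $X$ is a non-zero quotient of $A\tens B$, the target of \eqref{eq:sharp} is therefore non-zero. Theorem~\ref{thm:compare} (i), with $M=A$ and $K=L$, gives (i).

If $L'\not\simeq L$ were another strongly real quotient, then (i) would give both $\dim L<\dim L'$ and $\dim L'<\dim L$. This proves (ii).

For (iii), take $X=L$. The target of \eqref{eq:sharp} is then one-dimensional by Proposition~\ref{prop:KKKO}.

\smallskip
Finally, let $L$ be a strongly real submodule of $A\tens B$. By Lemma~\ref{lem:swap}, there is an epimorphism $\pi\colon B\tens A\to L$. By Lemma~\ref{lem:middle} (ii), the map $\kappa\mapsto(\pi\tens B)\circ(B\tens\kappa)$ is an injection
\[
\Hom(K,A\tens B)\longrightarrow\Hom(B\tens K,L\tens B)
\]
for every module $K$. We conclude as before, using Theorem~\ref{thm:compare} (ii) with $M=B$.
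\end{proof}

\begin{corollary}\label{cor:count}
For any modules $U$ and $V$, we have
\[
\sum_L\dim\Hom(U\tens V,L)\le\ell(U)\,\ell(V),
\]
where $L$ runs over the isomorphism classes of affreal modules.
\end{corollary}

\begin{proof}
The module $U\tens V$ has a filtration whose $\ell(U)\ell(V)$ layers are products of two simple modules. By Theorem~\ref{thm:main}, the sum is at most $1$ for each layer. Since $\Hom(-,L)$ is left exact, the assertion follows.
\end{proof}

\subsection{Cancellation}

\begin{corollary}\label{cor:cancel}
Let $M$ be any simple module, and let $L$ and $L'$ be strongly real. Suppose that $M\tens L$ and $M\tens L'$ have a common simple quotient, or that $L\tens M$ and $L'\tens M$ have one. Then $L\simeq L'$.
\end{corollary}

\begin{proof}
Let $S$ be a common simple quotient of $M\tens L$ and $M\tens L'$. Then $S$ embeds in $L'\tens M$, by (Q3) in Case (Q) and by Proposition~\ref{prop:KKKO} in Case (A). Hence $\Hom(M\tens L,L'\tens M)\neq0$. The two parts of Theorem~\ref{thm:compare} give $L\preceq L'\preceq L$, so $L\simeq L'$. The other case follows in the same way from Remark~\ref{rem:mirror}.
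\end{proof}

When $M$ is affreal, this is contained in the cancellation law of \cite{KKKO15}. The new case is that of an imaginary $M$.

\subsection{Examples}
The following examples show that the statements cannot be extended in the obvious ways.

\smallskip
(a) In type $A_2$, let $\langle1\rangle$, $\langle2\rangle$, $\langle12\rangle$ and $\langle21\rangle$ be the one-dimensional modules with the indicated words. They are affreal. The product $\langle1\rangle\tens\langle2\rangle$ has the two real composition factors $\langle12\rangle$ and $\langle21\rangle$. So quotients cannot be replaced by subquotients in Theorem~\ref{thm:main}.

\smallskip
(b) The product $\langle1\rangle\tens\langle2\rangle\tens\langle1\rangle$ has the quotients $\langle12\rangle\tens\langle1\rangle$ and $\langle1\rangle\tens\langle21\rangle$. These are real simple modules of dimension $3$ with different characters. So the theorem fails for three simple factors. This example also attains the bound of Corollary~\ref{cor:count}.

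\smallskip
(c) In type $A_5$ and characteristic $0$, let $M$ be Leclerc's imaginary module \cite{Lec03}, with multisegment $[1,2]+[2,4]+[3,3]+[4,5]$. Its square has two composition factors $M_2$ and $Z$, which lie in the same degree. Here $M_2$ has twice the multisegment of $M$, and $Z$ is the product of the frozen determinantial modules attached to the vertices $2$ and $4$. By the facts recalled in \S\,\ref{subsec:global}, we have $M\tens M\simeq M_2\oplus Z$.

Thus a product that has a real quotient need not have a simple head. Theorem~\ref{thm:main} shows that $M_2$ is imaginary and that $\dim Z<\dim M_2$.

Moreover, $M\tens Z$ is simple, and it embeds in $M_2\tens M$ by \eqref{eq:sharp}. By (Q3), it is a quotient of $M\tens M_2$. So Corollary~\ref{cor:cancel} needs both $L$ and $L'$ to be strongly real.

\section{Applications}

\subsection{Products in the upper global basis}\label{subsec:global}
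Let $\Bup$ be the upper global basis of the unipotent quantum coordinate ring of a symmetric Kac--Moody algebra. An element $b\in\Bup$ is \emph{real} if $b^2\in q^{\Z}\Bup$. Leclerc's conjecture describes the two extreme terms of $b_1b_2$ when $b_1$ or $b_2$ is real. The following statement has no hypothesis on $b_1$ and $b_2$.

\begin{corollary}\label{cor:global}
Let $b_1,b_2\in\Bup$, and write
\[
b_1b_2=\sum_{s\in\Z}\ \sum_{b\in\Bup}c_{b,s}\,q^s\,b.
\]
Let $s$ be the smallest or the largest exponent that occurs. Then there is at most one real $b$ with $c_{b,s}\neq0$, and for this $b$ we have $c_{b,s}=1$.
\end{corollary}

\begin{proof}
Take the symmetric quiver Hecke algebra attached to a quiver, over a field of characteristic $0$. By \cite{VV11,R12}, its self-dual simple modules $S_b$ correspond to the elements $b\in\Bup$. Moreover, $R(\beta)$ is the extension algebra of a semisimple complex. It is therefore graded Morita equivalent to a non-negatively graded algebra with semisimple degree $0$ part, and the $S_b$ correspond to the simple modules concentrated in degree $0$.

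Over such an algebra, the lowest homogeneous component of a graded module is a semisimple quotient, and the highest one is a semisimple submodule. Hence $\bigoplus_bS_b^{\oplus c_{b,s}}$ is a quotient or a submodule of $S_{b_1}\tens S_{b_2}$. If $b$ is real, then $S_b$ is affreal. Now apply Theorem~\ref{thm:main} (ii) and (iii).
\end{proof}

\subsection{A criterion for cyclicity}
Assume Case (A). A simple module $A$ has a dominant extremal weight $\lambda_A$. This is a vertex of the convex hull of the weights of $A$, and its weight space is spanned by one vector $u_A$.

For simple $A$ and $B$, the weight $\lambda=\lambda_A+\lambda_B$ is a vertex of the convex hull of the weights of $A\tens B$, and its weight space is spanned by $u_A\tens u_B$. The composition factor containing this weight is the \emph{highest constituent}.

\begin{corollary}\label{cor:cyclic}
Suppose that the highest constituent $C$ of $A\tens B$ is real.
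\begin{enumerate}[\rm(i)]
\item If $C$ is a quotient of $A\tens B$, then $u_A\tens u_B$ generates $A\tens B$.
\item If $C$ is a direct summand of $A\tens B$, then $A\tens B$ is simple.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose a real linear form $h$ that attains its maximum on the weights of $A\tens B$ only at $\lambda$. For $t\in\R$, the function
\[
X\longmapsto\sum_\nu\dim X_\nu\cdot e^{t\,h(\nu)}
\]
belongs to $\Pos$. Let $X$ be a simple quotient of $A\tens B$. Then $C\preceq X$ by Theorem~\ref{thm:main}, and letting $t\to+\infty$ shows that $X_\lambda\neq0$. Thus $u_A\tens u_B$ lies in no maximal submodule, so it generates $A\tens B$.

(ii) follows from (i), because $u_A\tens u_B$ lies in the summand $C$.
\end{proof}

Example (c) shows that, for quiver Hecke algebras, an imaginary highest constituent can split off a product that is not simple.

\subsection{Monomials in $\mathbf i$-boxes}
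Consider one of the settings of \cite[Section 5]{KK}. A maximal commuting family $\F$ of $\mathbf i$-boxes gives affreal modules $(M_j)_{j\in\F}$ that strongly commute with each other. For $c\in\Z_{\ge0}^\F$, put
\[
M_\F(c)=\bigotimes_{j\in\F}M_j^{\,c_j}.
\]
Let $(b_{j,k})_{j\in\F,\,k\in\F_{\mathrm{ex}}}$ be the exchange matrix of $\F$ defined in \cite{KK}.

In Case (A), let $\La$ be the invariant of $R$-matrices introduced in \cite{KKOP20}. We use three of its properties. Let $N$ and $Y$ be simple.
\begin{enumerate}[(a)]
\item We have $\La(N^\vee,Y)=\La(Y,N)$ \cite[Proposition 3.18]{KKOP20}.
\item If $L$ and $Y$ are real and strongly commute, then $\La(N\hconv L,Y)=\La(N,Y)+\La(L,Y)$ \cite[Lemma 4.3]{KKOP20}.
\item For $j'\in\F$ and $k\in\F_{\mathrm{ex}}$, we have $\sum_{j\in\F}\La(M_{j'},M_j)\,b_{j,k}=-2\delta_{j',k}$. This follows from the main theorem of \cite{KK}.
\end{enumerate}

\begin{proposition}\label{prop:ibox}
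Let $A$ and $B$ be simple modules.
\begin{enumerate}[\rm(i)]
\item As $\F$ and $c$ vary, at most one isomorphism class of modules $M_\F(c)$ is a quotient of $A\tens B$. This holds in Case {\rm(A)}, and in Case {\rm(Q)} for every symmetrizable type.
\item In Case {\rm(A)}, if $M_\F(c)$ is a quotient of $A\tens B$, then for every $k\in\F_{\mathrm{ex}}$ we have
\[
c_k=\frac12\sum_{j\in\F}b_{j,k}\,\bigl(\La(M_j,B)-\La(A,M_j)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The modules $M_\F(c)$ are strongly real by Lemma~\ref{lem:strong}, so Theorem~\ref{thm:main} (ii) applies.

(ii) Put $L=M_\F(c)$. As in the proof of Lemma~\ref{lem:swap}, we have $A\simeq B^\vee\hconv L$. Since $L$ strongly commutes with each $M_j$, properties (a) and (b) give
\[
\La(A,M_j)=\La(M_j,B)+\La(L,M_j)=\La(M_j,B)+\sum_{j'\in\F}c_{j'}\La(M_{j'},M_j).
\]
Multiply by $b_{j,k}$, sum over $j\in\F$, and use (c).
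\end{proof}

\end{document}
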